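\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Assumption}{Assumption}[section]

\begin{document}

\begin{center}
{\bf\Large A Necessary and Sufficient Condition for\\[1ex] Stationarity of the Functional ARCH Model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\noindent{\bf Abstract}\\[1ex]
The functional ARCH model describes the volatility of a sequence of random curves. In its usual state space $L^2[0,1]$, the known conditions for strict stationarity are sufficient ones. We prove that, for compact coefficient operators with a logarithmic moment, a strictly stationary solution exists if and only if a top Lyapunov exponent is negative. The result covers the critical case, every non-zero intercept, all spaces $L^p[0,1]$ with $p<\infty$, and functional GARCH models of any order. Compactness cannot be omitted. We also give a necessary and sufficient condition for moments of any real order, express it as a spectral radius for integer orders, and determine the tail exponent without any irreducibility assumption.
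\end{small}

\section{Introduction}\label{s:intro}

For the scalar ARCH model of Engle~\cite{engle} and its GARCH extension, the question of strict stationarity has a complete answer. Nelson~\cite{nelson} settled the first order case. Bougerol and Picard~\cite{bp1} showed for arbitrary orders that a stationary solution exists exactly when the top Lyapunov exponent of an associated sequence of random matrices is negative. Exact conditions for integer moments can be found in Ling and McAleer~\cite{ling}. Power tails for random matrix recursions were obtained, under positivity or irreducibility conditions, by Kesten~\cite{kesten73} and by Guivarc'h and Le Page~\cite{glp}.

H\"ormann, Horv\'ath and Reeder~\cite{hhr} carried the ARCH model over to curves, such as intraday returns. Their main theorem gives a stationary solution in $L^2[0,1]$ if $EK^\alpha<1$ for some $\alpha>0$. Here $K$ is the Hilbert--Schmidt norm of the random operator that links the volatilities of two consecutive days. Aue, Horv\'ath and Pellatt~\cite{ahp} relaxed this to $E\log K<0$ and included the GARCH(1,1) model. Cerovecki et al.~\cite{cfhz} showed that a negative top Lyapunov exponent is sufficient for functional GARCH models of any order. K\"uhnert~\cite{kuhnert} gave sufficient conditions for stationarity, moments and weak dependence in $L^p[0,1]$ and $\mathcal C[0,1]$. The work closest to ours is that of Kandji~\cite{kandji}. He obtained necessary and sufficient conditions for a class of positive recursions in spaces of continuous functions, including continuous functional GARCH models. To our knowledge, necessity has not been established in $L^2[0,1]$.

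The difficulty is that a stationary solution controls the products of the random operators on only one vector, the intercept $\delta$. In $\mathbb R^n$ or $\mathcal C[0,1]$, a multiple of a strictly positive $\delta$ dominates the whole unit ball, so this one vector controls the operator norm. No function in $L^2[0,1]$ has that property. Indeed, for general bounded kernels a solution can exist although the Lyapunov exponent is zero, even with $\delta\equiv1$.

In this paper we show that compactness removes the obstacle. Compactness is already implied by the hypotheses of the $L^2$ theorems in \cite{hhr} and \cite{ahp}. Section~\ref{s:farch} contains the characterization of stationarity, followed by the exact moment condition and the tail exponent. The sufficiency arguments are standard (cf.\ Brandt~\cite{brandt} and \cite{cfhz,kuhnert}). Our contribution lies in the converse statements and in the lower bound for the tail. The space $\mathcal C[0,1]$ is included because the same proof applies, but we claim no priority for the stationarity criterion there. Section~\ref{s:garch} treats GARCH models, Section~\ref{s:examples} gives examples, and Section~\ref{s:proofs} contains the proofs.

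We use the following notation. The space $F$ is either $L^p[0,1]$ with $1\le p<\infty$, or $\mathcal C[0,1]$. Its cone of non-negative functions is $F^+$, and $\mathcal H=L^2[0,1]$. Both the norm of $F$ and the operator norm are written $\|\cdot\|$, and $\rho(T)$ is the spectral radius of $T$. An operator is positive if it maps $F^+$ into $F^+$. Inequalities between functions hold almost everywhere in $L^p$ and everywhere in $\mathcal C[0,1]$. A linear subspace $I$ is an ideal if $x\in I$ and $|z|\le|x|$ imply $z\in I$. Integrals without limits are over $[0,1]$, and $c$ is a constant that may change from line to line.

\section{The functional ARCH model}\label{s:farch}

We begin by recalling the model of \cite{hhr}.

\begin{Definition}\label{d:arch}
Let $\{\varepsilon_k,\,k\in\mathbb Z\}$ be i.i.d.\ jointly measurable random functions on $[0,1]$. Let $\delta\in F^+$, $\delta\neq0$, and let $\beta(t,s)\ge0$ be a measurable kernel. A solution of the functional ARCH equations in $F$ is a sequence $\{\sigma_k^2,\,k\in\mathbb Z\}$ of random elements of $F^+$ such that, almost surely,
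\begin{equation}\label{e:model}
y_k=\varepsilon_k\sigma_k,\qquad \sigma_k^2(t)=\delta(t)+\int\beta(t,s)y_{k-1}^2(s)\,ds .
\end{equation}
It is called strictly stationary if $\{(\varepsilon_k,\sigma_k^2)\}$ is strictly stationary.
\end{Definition}

Solutions are not required to be non-anticipative. With
$$
(A_kx)(t)=\int\beta(t,s)\varepsilon_k^2(s)x(s)\,ds,
$$
the equations become
\begin{equation}\label{e:sre}
\sigma_k^2=\delta+A_{k-1}\sigma_{k-1}^2 .
\end{equation}
We put $\Pi_n=A_{-1}A_{-2}\cdots A_{-n}$ and let $\Pi_0$ be the identity.

\begin{Assumption}\label{a:main}
Almost surely $A_0$ is a compact operator on $F$, and $E\log^+\|A_0\|<\infty$.
\end{Assumption}

For $F=\mathcal H$ the Hilbert--Schmidt norm of $A_0$ is $K=(\iint\beta^2(t,s)\varepsilon_0^4(s)\,ds\,dt)^{1/2}$. Hence Assumption~\ref{a:main} holds as soon as $E\log^+K<\infty$.

If $\delta$ vanishes somewhere, the volatility may never reach part of the interval, and the behavior of $A_k$ on that part cannot matter for existence. We therefore let $J$ be the smallest closed ideal of $F$ that contains $\delta$ and satisfies $A_0J\subset J$ a.s. It is constructed in Lemma~\ref{l:J}. In $L^p$ it equals $L^p(S)$, where $S$ is the smallest set, up to null sets, such that
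$$
\{\delta>0\}\subset S\quad\text{and}\quad \beta(t,s)P(\varepsilon_0(s)\ne0)=0\ \text{ for a.e.\ }(t,s)\in S^c\times S.
$$
\emph{If $\delta>0$, then $J=F$.} Writing $\|T\|_J$ for the norm of the restriction of $T$ to $J$, we define the top Lyapunov exponent
$$
\gamma=\lim_{n\to\infty}\frac1nE\log\|\Pi_n\|_J\in[-\infty,\infty).
$$

\begin{Theorem}\label{th:exist}
Let Assumption~\ref{a:main} hold. The following are equivalent:
\begin{itemize}
\item[(i)] the equations \eqref{e:model} have a strictly stationary solution in $F$;
\item[(ii)] $\gamma<0$;
\item[(iii)] $P\big(\sup_N\|\sum_{n=0}^N\Pi_n\delta\|<\infty\big)>0$.
\end{itemize}
If $\gamma<0$, then the series
\begin{equation}\label{e:series}
\sigma_k^2=\delta+\sum_{n\ge1}A_{k-1}\cdots A_{k-n}\delta=g(\varepsilon_{k-1},\varepsilon_{k-2},\ldots)
\end{equation}
converges a.s.\ in $F$ and defines a strictly stationary, ergodic solution. It is the smallest solution, and the only strictly stationary one with values in $J$.

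If $\gamma\ge0$, there is no solution indexed by $\mathbb Z$. Moreover, the recursion started from any $\sigma_0^2\in F^+$ satisfies $\|\sigma_k^2\|\to\infty$ in probability.
\end{Theorem}

Thus for $\delta>0$ the condition $\gamma<0$ is necessary and sufficient for a unique strictly stationary solution. In that case the innovations need only be stationary and ergodic; see the remark after the proof. For general $\delta$, the proof gives uniqueness in all of $F$ whenever the exponent computed on $F$ is negative. In $\mathcal H$ that exponent is at most $E\log K\le\alpha^{-1}\log EK^\alpha$, so Theorem~2.1 of \cite{hhr} is a special case. Note also that in $L^p$ existence depends on $\delta$ only through the set $\{\delta>0\}$, and not on how fast $\delta$ approaches zero or infinity.

We turn to moments and weak dependence. If $\alpha>0$ and $E\|A_0\|^\alpha<\infty$, submultiplicativity allows us to define
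$$
h(\alpha)=\lim_{n\to\infty}\big(E\|\Pi_n\|_J^\alpha\big)^{1/n}=\inf_{n\ge1}\big(E\|\Pi_n\|_J^\alpha\big)^{1/n}.
$$
As in \cite{hhr}, let $\sigma_{km}^2$ be obtained from \eqref{e:series} by replacing the $\varepsilon_i$, $i<k-m$, with independent copies.

\begin{Theorem}\label{th:mom}
Let Assumption~\ref{a:main} hold and let $E\|A_0\|^\alpha<\infty$ for some $\alpha>0$. A strictly stationary solution with $E\|\sigma_0^2\|^\alpha<\infty$ exists if and only if $h(\alpha)<1$. In this case \eqref{e:series} is such a solution, and for every $\lambda\in(h(\alpha),1)$,
\begin{equation}\label{e:weak}
E\|\sigma_k^2-\sigma_{km}^2\|^\alpha\le c\lambda^m,\qquad m\ge1.
\end{equation}
Moreover, $\gamma<0$ implies $h(s)<1$ for all sufficiently small $s>0$.
\end{Theorem}

Hence, if $\|A_0\|$ has a moment of order $\alpha$, finiteness of $E\|\sigma_0^2\|^\alpha$ already implies the geometric approximation \eqref{e:weak}. For integer orders the condition can be checked on a single deterministic operator, as in the scalar result of \cite{ling}.

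\begin{Proposition}\label{p:spec}
Let $F=\mathcal H$, $J=L^2(S)$, and let Assumption~\ref{a:main} hold. Let $j\ge1$ be an integer with $E\|A_0\|^j<\infty$. Then $h(j)=\rho(T_j)$, where $T_j$ is the operator on $L^2(S^j)$ with kernel
$$
\beta(t_1,s_1)\cdots\beta(t_j,s_j)\,E\big[\varepsilon_0^2(s_1)\cdots\varepsilon_0^2(s_j)\big].
$$
\end{Proposition}

Suppose, for instance, that $\delta>0$, $E\varepsilon_0^2(t)=1$ and $\beta$ is Hilbert--Schmidt, and that $\varepsilon_0$ is centered Gaussian with covariance $C_\varepsilon$. A solution with $E\|\sigma_0^2\|<\infty$ then exists if and only if $\rho(\beta)<1$. One with $E\|\sigma_0^2\|^2<\infty$ exists if and only if the kernel $\beta(t,s)\beta(t',s')\{1+2C_\varepsilon^2(s,s')\}$ has spectral radius less than one.

The order at which the moments cease to exist is also the exponent of the tail.

\begin{Theorem}\label{th:tail}
Let Assumption~\ref{a:main} hold and let $\gamma<0$. Suppose that $h(\kappa)=1$ and $E\|A_0\|^b<\infty$ for some $0<\kappa<b$. Then the solution \eqref{e:series} satisfies
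$$
\lim_{x\to\infty}\frac{\log P(\|\sigma_0^2\|>x)}{\log x}=-\kappa .
$$
\end{Theorem}

This is less precise than the Pareto asymptotics known for matrices \cite{glp,kesten73}. On the other hand, it needs no irreducibility, strict positivity or non-lattice condition, and in this generality $x^\kappa P(\|\sigma_0^2\|>x)$ need not converge even in the scalar case.

These results transfer to the observations. Suppose that $\beta$ is bounded on $F$ and $\varepsilon_0$ is bounded (and continuous if $F=\mathcal C[0,1]$). Then
$$
\|y_0^2\|\le\|\varepsilon_0\|_\infty^2\|\sigma_0^2\|\qquad\text{and}\qquad\|\sigma_1^2\|\le\|\delta\|+\|\beta\|\,\|y_0^2\|.
$$
For the solution \eqref{e:series}, $\varepsilon_0$ and $\sigma_0^2$ are independent. So if $E\|\varepsilon_0\|_\infty^{2\alpha}<\infty$, then $E\|y_0^2\|^\alpha<\infty$ if and only if $h(\alpha)<1$. If $E\|\varepsilon_0\|_\infty^{2b}<\infty$, then Theorem~\ref{th:tail} holds for $\|y_0^2\|$ as well.

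\section{Higher order models}\label{s:garch}

In this section we consider the functional GARCH equations with $d$ lags,
\begin{equation}\label{e:garch}
y_k=\varepsilon_k\sigma_k,\qquad\sigma_k^2=\delta+\sum_{i=1}^d\big\{\beta_i(y_{k-i}^2)+\psi_i(\sigma_{k-i}^2)\big\}.
\end{equation}
Here $\beta_i$ and $\psi_i$ have non-negative kernels, some of which may be zero. Put $A_k^{(i)}x=\beta_i(\varepsilon_k^2x)+\psi_i(x)$. On $F^d$, normed by the sum of the norms of the coordinates, let $\boldsymbol\delta=(\delta,0,\ldots,0)$ and
$$
\mathbf A_k(x_1,\ldots,x_d)=\big(A_k^{(1)}x_1+x_2,\ \ldots,\ A_k^{(d-1)}x_1+x_d,\ A_k^{(d)}x_1\big).
$$
We define $J$, $\gamma$ and $h$ from $\mathbf A_k$ and $\boldsymbol\delta$ as before.

\begin{Theorem}\label{th:garch}
Assume that each $A_0^{(i)}$ satisfies Assumption~\ref{a:main}. Then \eqref{e:garch} has a strictly stationary solution in $F$ if and only if $\gamma<0$. This solution is unique if $\delta>0$. Theorems~\ref{th:mom} and \ref{th:tail} remain true with $\mathbf A_0$ in place of $A_0$ and with the first coordinate of the corresponding series in place of \eqref{e:series}.
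\end{Theorem}

\section{Examples}\label{s:examples}

In this section $F=\mathcal H$ and $\delta>0$.

\medskip\noindent{\bf Scalar innovations.} Let $\beta$ be compact and $\varepsilon_k(t)\equiv N_k$, with $N_k$ standard normal. Then $\Pi_n=N_{-1}^2\cdots N_{-n}^2\beta^n$, so $\gamma=\log\rho(\beta)+E\log N_0^2$. A stationary solution exists if and only if
$$
\rho(\beta)<\exp(-E\log N_0^2)\approx3.56.
$$
The norm conditions of \cite{ahp,hhr} can be arbitrarily far from this boundary. For example, $\beta(t,s)=c\,1\{s\le t\}$ has spectral radius zero for every $c>0$.

\medskip\noindent{\bf The simulation design of \cite{hhr}.} Take $\delta=0.01$, $\beta(t,s)=16t(1-t)s(1-s)$ and $\varepsilon_0(t)=B(t)+N\sqrt{1-t(1-t)}$. Here $B$ is a Brownian bridge and $N$ is an independent standard normal variable. The kernel has rank one, and multiplying out $\Pi_n$ gives
$$
h(\alpha)=E\xi^\alpha,\qquad\xi=16\int s^2(1-s)^2\varepsilon_0^2(s)\,ds .
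$$
By Minkowski's inequality, $h(2)\le3(8/15)^2<1$. Since $E[\xi\mid N]=4/35+(44/105)N^2$, Jensen's inequality gives $h(3)\ge15(44/105)^3>1$. Thus Theorem~\ref{th:tail} applies with some $\kappa\in(2,3)$. In this design $\|\sigma_0^2\|$ has a finite second moment and an infinite third moment.

\medskip\noindent{\bf Compactness cannot be omitted.} Let $I_j=(2^{-j},2^{-j+1}]$, let $\varepsilon_k^2\equiv1$, and put
$$
\beta(t,s)=\sum_{j\ge1}(1-1/j)\,2^j\,1_{I_j}(t)1_{I_j}(s).
$$
This operator is bounded and $\|\beta^n\|=1$ for all $n$, so $\gamma=0$. For $\delta\equiv1$, the function $\sigma_k^2=\sum_jj1_{I_j}\in\mathcal H$ is a stationary solution. For $\delta=\sum_jj^{-1}2^{j/2}1_{I_j}\in\mathcal H$, any solution would dominate $\sum_n\beta^n\delta=\sum_j2^{j/2}1_{I_j}$, which is not in $\mathcal H$. Without compactness, therefore, existence is not determined by the operators $A_k$ and the support of $\delta$.

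\section{Proofs}\label{s:proofs}

We prove Theorems~\ref{th:exist}--\ref{th:tail} for the recursion \eqref{e:sre} in a setting that also covers Section~\ref{s:garch}. The space $F$ is any separable Banach lattice. The $A_k=A(\varepsilon_k)$ are i.i.d.\ positive operators such that $A_kx$ is measurable for each $x$. We assume that
$$
E\log^+\|A_0\|<\infty\quad\text{and}\quad\Pi_d\text{ is a.s.\ compact for some }d\ge1.
$$
Under Assumption~\ref{a:main} we have $d=1$.

We use the following standard facts on Banach lattices (see Meyer-Nieberg~\cite{mn}). The norm is monotone on $F^+$, and $x\mapsto x^+$ is 1-Lipschitz. The closure of an ideal is an ideal. Every continuous linear functional is a difference of two positive ones. The norm of a positive operator is the supremum of $\|Tx\|$ over positive $x$ in the unit ball. We also use Kingman's theorem~\cite{kingman} in the following form: for a stationary ergodic sequence of operators with $E\log^+\|A_0\|<\infty$,
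\begin{equation}\label{e:kingman}
\frac1n\log\|\Pi_n\|_J\to\gamma=\inf_{n\ge1}\frac1nE\log\|\Pi_n\|_J\quad\text{a.s.}
\end{equation}

Let $\mu_j$ be the law of $\Pi_j\delta$. Let $z_1,z_2,\ldots$ be a dense sequence in $Z=\bigcup_{j\ge0}\operatorname{supp}\mu_j\subset F^+$, and put $u_r=r(z_1+\cdots+z_r)$.

\begin{Lemma}\label{l:J}
The ideal $J$ exists and is the closure of $\{x\in F:|x|\le u_r\text{ for some }r\}$.
\end{Lemma}

\begin{proof}
Call this closure $J_0$. It is a closed ideal containing $Z$, and hence $\delta$. If a closed ideal $I$ contains $\delta$ and $A_0I\subset I$ a.s., then $\Pi_j\delta\in I$ a.s.\ for all $j$. So $Z\subset I$, and $J_0\subset I$.

It remains to show that $J_0$ is invariant. The set of $z$ such that $A_0z\in J_0$ a.s.\ is closed. It has $\mu_j$-measure one by Fubini's theorem, because $A_0$ is independent of $\Pi_j\delta$ and $A_0\Pi_j\delta$ has law $\mu_{j+1}$. It therefore contains $Z$, and almost surely $A_0u_r\in J_0$ for all $r$. Since $|x|\le u_r$ implies $|A_0x|\le A_0u_r$, we get $A_0J_0\subset J_0$ a.s.
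\end{proof}

From now on all operators are restricted to $J$, and we drop the subscript on their norms. The blocks $C_n=A_{-(n-1)d-1}\cdots A_{-nd}$, $n\in\mathbb Z$, are i.i.d.\ and compact, and $C_1\cdots C_n=\Pi_{nd}$. For $n\ge0$ let
$$
a_n=\|\Pi_{nd}\|,\qquad R_n=\sup_{i\ge nd}\|\Pi_i\delta\|,\qquad\mathcal G_n=\sigma(\varepsilon_{-1},\ldots,\varepsilon_{-nd}).
$$
The next lemma is used in the proofs of all three theorems. It bounds $a_n$ by a scalar recursion with an arbitrarily small coefficient, whose input is controlled by the single orbit $\{\Pi_i\delta\}$. It rests on the classical fact that compact sets in a Banach lattice are almost order bounded.

\begin{Lemma}\label{l:key}
For every integer $r\ge1$ there are constants $c_r<\infty$ and $\pi_r>0$, $\mathcal G_n$-measurable variables $f_n$ with $0\le f_n\le c_ra_n$, and i.i.d.\ variables $\zeta_n=\zeta^{(r)}(C_n)$, $n\in\mathbb Z$, such that
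\begin{itemize}
\item[(a)] $a_n\le f_{n-1}+\zeta_na_{n-1}$ for $n\ge1$;
\item[(b)] $P(r^2R_n\ge f_n\mid\mathcal G_n)\ge\pi_r$ for $n\ge0$;
\item[(c)] $1/r\le\zeta_n\le1+\|C_n\|$, and $\zeta^{(r)}(C_n)\downarrow0$ a.s.\ as $r\to\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
For a positive compact operator $C$ on $J$ put
$$
\eta_r(C)=\sup\big\{\|(Cx-u_r)^+\|:x\in J^+,\ \|x\|\le1\big\}\le\|C\|.
$$
The supremum may be taken over a countable dense set, so $\eta_r(C_n)$ is measurable. If $v\in J$ and $|v'|\le u_r$, then $(v-u_r)^+\le|v-v'|$. By Lemma~\ref{l:J}, the 1-Lipschitz functions $v\mapsto\|(v-u_r)^+\|$ therefore decrease to zero on $J$. The convergence is uniform on compact sets, so $\eta_r(C)\downarrow0$. Thus $\zeta^{(r)}(C)=\eta_r(C)+1/r$ satisfies (c).

Let $T$ be a positive operator on $J$. From $Cx\le u_r+(Cx-u_r)^+$ we obtain
\begin{equation}\label{e:dom}
\|TC\|\le\|Tu_r\|+\eta_r(C)\|T\|.
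\end{equation}
Let $U_i=\{z\in J:\|z-z_i\|<r^{-3}\}$, and define
$$
\varphi(T)=r^2\max_{i\le r}\inf_{z\in U_i}\|Tz\|,\qquad f_n=\varphi(\Pi_{nd}).
$$
Then $f_n\le c_ra_n$ with $c_r=r^2\max_{i\le r}\|z_i\|$. For $i\le r$ we have $\|Tz_i\|\le r^{-2}\varphi(T)+r^{-3}\|T\|$, and so $\|Tu_r\|\le\varphi(T)+\|T\|/r$. Inserting this in \eqref{e:dom} with $T=\Pi_{(n-1)d}$ and $C=C_n$ gives (a).

For $i\le r$ choose $j_i$ with $z_i\in\operatorname{supp}\mu_{j_i}$, and put $\pi_r=\min_{i\le r}\mu_{j_i}(U_i)>0$. Condition on $\mathcal G_n$, and let $i$ be the first index attaining the maximum in $\varphi(\Pi_{nd})$. The vector $V=A_{-nd-1}\cdots A_{-nd-j_i}\delta$ has conditional law $\mu_{j_i}$. On the event $\{V\in U_i\}$,
$$
f_n\le r^2\|\Pi_{nd}V\|=r^2\|\Pi_{nd+j_i}\delta\|\le r^2R_n .
$$
This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
Iterating \eqref{e:sre} shows that every solution satisfies
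\begin{equation}\label{e:iter}
\sigma_0^2=\sum_{n=0}^{N-1}\Pi_n\delta+\Pi_N\sigma_{-N}^2\ \ge\ \sum_{n=0}^{N-1}\Pi_n\delta .
\end{equation}
So the existence of any solution implies (iii). In particular, (i) implies (iii).

Assume (ii). By \eqref{e:kingman}, $\|\Pi_n\|$ decays exponentially a.s. Hence \eqref{e:series} converges and solves \eqref{e:sre}. As a function of an i.i.d.\ sequence, it is stationary and ergodic. It is the smallest solution by \eqref{e:iter}. For any stationary solution with values in $J$, we have $\|\Pi_N\sigma_{-N}^2\|\le\|\Pi_N\|\,\|\sigma_{-N}^2\|\to0$ in probability. By \eqref{e:iter}, that solution coincides with \eqref{e:series}.

We now assume (iii) and prove (ii) in three steps.

\smallskip\noindent{\it Step 1. The event $\Omega_0=\{\|\Pi_n\delta\|\to0\}$ has positive probability.}
Put $V_n=A_{-d-1}\cdots A_{-d-n}\delta$. By (iii) and stationarity, the partial sums of $\sum_nV_n$ are bounded with positive probability. On that event $\sum_n\ell(V_n)<\infty$ for every positive functional $\ell$, so $V_n\to0$ weakly. Since $\Pi_d$ is compact, $\Pi_{d+n}\delta=\Pi_dV_n\to0$ in norm.

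\smallskip\noindent{\it Step 2. Comparison with a stationary sequence.}
By Lemma~\ref{l:key}(c) and monotone convergence, we can fix $r$ such that $E\log\zeta_1<0$. By the law of large numbers,
$$
W_n=1+\zeta_n+\zeta_n\zeta_{n-1}+\cdots,\qquad n\in\mathbb Z,
$$
is an a.s.\ finite stationary sequence. We claim that
\begin{equation}\label{e:ratio}
a_n/W_n\to0\quad\text{a.s.\ on }\Omega_0.
\end{equation}
Fix $N$ and $\eta>0$. For $n\ge N$ we have $R_n\le R_N$, so Lemma~\ref{l:key}(b) gives
$$
\pi_r1\{f_n>\eta\}\le P(r^2R_N>\eta\mid\mathcal G_n).
$$
By L\'evy's zero--one law, the right side converges a.s.\ to $1\{r^2R_N>\eta\}$ as $n\to\infty$. On $\Omega_0$ we have $R_N\to0$. It follows that $f_n\to0$ a.s.\ on $\Omega_0$.

Iterating Lemma~\ref{l:key}(a), we get for $n>N$
$$
a_n\le\sum_{i=N}^{n-1}f_i\,\zeta_{i+2}\cdots\zeta_n+a_N\zeta_{N+1}\cdots\zeta_n
\le W_n\sup_{i\ge N}f_i+a_N\zeta_{N+1}\cdots\zeta_n .
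$$
The last product tends to zero a.s., and $W_n\ge1$. Letting $n\to\infty$ and then $N\to\infty$ proves \eqref{e:ratio}.

\smallskip\noindent{\it Step 3. The decay is exponential.}
The principle that convergence to zero forces an exponential rate goes back to Kesten~\cite{kesten75} and Bougerol and Picard~\cite[Lemma 3.4]{bp2}, and was extended by Kandji~\cite{kandji}. We only have the weaker statement \eqref{e:ratio}, so we argue directly with return times.

Choose $w$ with $P(\Omega_0\cap\{W_0\le w\})>0$. For $l\in\mathbb Z$ and $N\ge1$ let
$$
G_l=\Big\{W_l\le w\ \text{ and }\ \|C_{l+1}\cdots C_{l+n}\|\le\frac{W_{l+n}}{2w}\ \text{ for all }n\ge N\Big\}.
$$
By \eqref{e:ratio}, we can fix $N$ so that $P(G_0)>0$. The indicators of the $G_l$ form a stationary ergodic sequence. Hence the successive times $1\le l_1<l_2<\cdots$ at which $G_l$ occurs satisfy $l_i/i\to1/P(G_0)$ a.s.

Since $l_{i+N}-l_i\ge N$ and $W_{l_{i+N}}\le w$, we have $\|C_{l_i+1}\cdots C_{l_{i+N}}\|\le1/2$. Therefore $a_{l_{1+iN}}\le2^{-i}a_{l_1}$ for all $i$. Applying \eqref{e:kingman} along this subsequence yields
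$$
\gamma\le-\frac{P(G_0)\log2}{Nd}<0 .
$$
This proves (ii).

\smallskip
Finally, let $\gamma\ge0$. Then (iii) fails, so there is no solution, and $\|\sum_{n<k}\Pi_n\delta\|\uparrow\infty$ a.s. If the recursion is started at time zero, then $\sigma_k^2$ dominates $\delta+\sum_{n=1}^{k-1}A_{k-1}\cdots A_{k-n}\delta$, which has the same law as $\sum_{n<k}\Pi_n\delta$. Hence $\|\sigma_k^2\|\to\infty$ in probability.
\end{proof}

\noindent{\it Remark.} In the ARCH model with $\delta>0$ we have $d=1$ and $J=F$, and we may take $u_r=r\delta$ and $f_n=r\|\Pi_n\delta\|$. Then $f_n\to0$ on $\Omega_0$ trivially, so Lemma~\ref{l:key}(b) is not needed. With the ergodic theorem in place of the law of large numbers, the proof works for stationary ergodic innovations.

\begin{proof}[Proof of Theorem~\ref{th:mom}]
Suppose that a stationary solution has a finite moment of order $\alpha$. By Theorem~\ref{th:exist} we have $\gamma<0$, and by minimality the solution \eqref{e:series} has this moment too. For that solution $R_n\le\|\sigma_0^2\|$, and $R_n\to0$ a.s. Thus $ER_n^\alpha\to0$ by dominated convergence.

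By Lemma~\ref{l:key}(c) and dominated convergence, we can fix $r$ with $2^\alpha E\zeta_1^\alpha\le1/2$. Part (b) of the lemma gives $Ef_n^\alpha\le\pi_r^{-1}r^{2\alpha}ER_n^\alpha\to0$. Since $\zeta_n$ is independent of $a_{n-1}$, part (a) gives
$$
Ea_n^\alpha\le2^\alpha Ef_{n-1}^\alpha+\tfrac12Ea_{n-1}^\alpha .
$$
Consequently $Ea_n^\alpha\to0$, and so $h(\alpha)<1$.

Conversely, let $h(\alpha)<\lambda<1$. Then $E\|\Pi_n\|^\alpha\le c\lambda^n$, and $\gamma<0$ by Jensen's inequality. The series \eqref{e:series} has a finite moment of order $\alpha$, by Minkowski's inequality if $\alpha\ge1$ and by subadditivity of $x^\alpha$ if $\alpha<1$. By \eqref{e:iter}, $\sigma_0^2-\sigma_{0m}^2=\Pi_m(\sigma_{-m}^2-\tilde\sigma_{-m}^2)$, where $\tilde\sigma_{-m}^2$ is a copy of $\sigma_{-m}^2$. The pair $(\sigma_{-m}^2,\tilde\sigma_{-m}^2)$ is independent of $\Pi_m$, and \eqref{e:weak} follows.

For the last assertion, choose $n$ with $E\log\|\Pi_n\|<0$. As $s\downarrow0$, the function $(x^s-1)/s$ decreases to $\log x$. By monotone convergence, $E\|\Pi_n\|^s<1$ for all small $s$.
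\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spec}]
We have $T_j=EA_0^{\otimes j}$, and by independence $T_j^n=E\Pi_n^{\otimes j}$. Hence $\|T_j^n\|\le E\|\Pi_n\|^j$, which gives $\rho(T_j)\le h(j)$.

For the converse, let $e=1_S$ and define $\eta_r$ with $re$ in place of $u_r$. Bounded functions are dense in $L^2(S)$, so the argument of Lemma~\ref{l:key} gives $\eta_r(C)\downarrow0$ and $\eta_r(C^*)\downarrow0$ for positive compact $C$. For positive $T$ and $v\in J^+$,
$$
\|TC\|\le r\|Te\|+\eta_r(C)\|T\|,\qquad\|Cv\|\le r\langle e,v\rangle+\eta_r(C^*)\|v\|.
$$
The first inequality is \eqref{e:dom}. The second follows in the same way from $\|Cv\|=\sup\{\langle C^*x,v\rangle:x\in J^+,\|x\|\le1\}$.

Write $\nu(\xi)=(E\xi^j)^{1/j}$. Given $\lambda>0$, choose $r$ such that $\nu(\eta_r(A_0))\le\lambda$ and $\nu(\eta_r(A_0^*))\le\lambda$. Now $\Pi_{n+1}=\Pi_nA_{-n-1}$, and $\Pi_{n+1}$ has the same law as $A_0\Pi_n$. Independence and Minkowski's inequality therefore give
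\begin{align*}
\nu(\|\Pi_{n+1}\|)&\le r\,\nu(\|\Pi_ne\|)+\lambda\,\nu(\|\Pi_n\|),\\
\nu(\|\Pi_{n+1}e\|)&\le r\,\nu(\langle e,\Pi_ne\rangle)+\lambda\,\nu(\|\Pi_ne\|).
\end{align*}
Also $E\langle e,\Pi_ne\rangle^j=\langle e^{\otimes j},T_j^ne^{\otimes j}\rangle\le\|T_j^n\|$. Solving the two recursions gives $h(j)^{1/j}\le\max\{\lambda,\rho(T_j)^{1/j}\}$. It remains to let $\lambda\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tail}]
By Theorem~\ref{th:mom}, $h(s)<1$ for small $s$. By H\"older's inequality $h$ is log-convex, so $h(s)<1$ for all $s\in(0,\kappa)$. For these $s$,
\begin{equation}\label{e:sums}
\sum_{n\ge0}Ea_n^s<\infty\qquad\text{and}\qquad E\|\sigma_0^2\|^s<\infty .
\end{equation}
Markov's inequality now shows that the upper limit in the theorem is at most $-\kappa$. We prove the lower bound first for $M=\sup_{n\ge0}a_n$ and then for $\|\sigma_0^2\|$.

\smallskip\noindent{\it Step 1. For every $\theta>0$ and all large $y$,}
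\begin{equation}\label{e:M}
P(M>y)\ge\tfrac12y^{-\kappa(1+\theta)}.
\end{equation}
For $y\ge1$ let $\tau=\inf\{n:a_n>y\}$ and $q=E[a_\tau^\kappa;\,\tau<\infty]$. We claim that $q\ge1$. Put $M_N=\max_{n\le N}a_n$. On $\{\tau>N\}$ we have $M_N\le y$. On $\{\tau\le N\}$ we have
$$
M_N\le a_\tau\max_{0\le i\le N}\|C_{\tau+1}\cdots C_{\tau+i}\|,
$$
and given $\mathcal G_\tau$ the last maximum has the law of $M_N$. Hence $EM_N^\kappa\le y^\kappa+qEM_N^\kappa$, where $EM_N^\kappa<\infty$. If $q<1$, it follows that $EM^\kappa<\infty$. Since $a_n\to0$ a.s., this would give $Ea_n^\kappa\to0$. That contradicts $Ea_n^\kappa\ge h(\kappa)^{nd}=1$, and the claim is proved.

On $\{\tau=n\}$ we have $a_{n-1}\le y$ and $a_n\le a_{n-1}\|C_n\|$. Splitting according to whether $\|C_\tau\|\le y^\theta$, we obtain for $s<\kappa$
\begin{align*}
1\le q&\le y^{\kappa(1+\theta)}P(M>y)+\sum_{n\ge1}E[a_{n-1}^\kappa;\,a_{n-1}\le y]\;E\big[\|C_1\|^\kappa;\,\|C_1\|>y^\theta\big]\\
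&\le y^{\kappa(1+\theta)}P(M>y)+y^{\kappa-s-\theta(b-\kappa)}\,E\|C_1\|^b\sum_{n\ge0}Ea_n^s .
\end{align*}
Choose $s$ with $\kappa-s<\theta(b-\kappa)$. By \eqref{e:sums}, the last term tends to zero as $y\to\infty$. This proves \eqref{e:M}.

\smallskip\noindent{\it Step 2. Transfer to the solution.}
Fix $r$ with $2^bE\zeta_1^b\le1/2$. For $x\ge1$ define
$$
a_0'=1,\qquad a_n'=\min(f_{n-1},x)+\zeta_na_{n-1}'.
$$
By Lemma~\ref{l:key}(a), on $\{\sup_nf_n\le x\}$ we have $a_n\le a_n'$ for all $n$. For $s<\kappa$,
$$
E(a_n')^b\le2^bx^{b-s}Ef_{n-1}^s+\tfrac12E(a_{n-1}')^b .
$$
Summing over $n$ and using $f_n\le c_ra_n$ and \eqref{e:sums}, we get $\sum_nE(a_n')^b\le cx^{b-s}$. For any $\eta>0$, Markov's inequality then yields
$$
P(M>x^{1+\eta})\le P\big(\sup_nf_n>x\big)+cx^{-s-\eta b}.
$$
Since $b>\kappa$, we can choose $\theta\in(0,\eta)$ and $s<\kappa$ such that $\kappa(1+\theta)(1+\eta)<s+\eta b$. With \eqref{e:M}, this gives for all large $x$
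$$
P\big(\sup_nf_n>x\big)\ge\tfrac14x^{-\kappa(1+\eta)^2}.
$$
Let $\tau'$ be the first $n$ with $f_n>x$. Using $R_n\le\|\sigma_0^2\|$ and Lemma~\ref{l:key}(b), we conclude that
$$
P(r^2\|\sigma_0^2\|>x)\ge\sum_{n\ge0}P(\tau'=n,\ r^2R_n\ge f_n)\ge\pi_rP\big(\sup_nf_n>x\big).
$$
Since $\eta>0$ is arbitrary, the lower limit in the theorem is at least $-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:garch}]
Let $L(x_1,\ldots,x_d)=(x_2,\ldots,x_d,0)$. Then $\mathbf A_k-L$ is compact and $L^d=0$. A product of $d$ of the $\mathbf A_k$ is therefore compact, and the results above apply to the recursion $X_k=\boldsymbol\delta+\mathbf A_{k-1}X_{k-1}$ in $F^d$.

Direct substitution shows that the solutions of this recursion correspond one to one to those of \eqref{e:garch}, through
$$
X_k^1=\sigma_k^2,\qquad X_k^i=\sum_{l=i}^dA^{(l)}_{k+i-1-l}\,\sigma^2_{k+i-1-l},\quad2\le i\le d.
$$
The correspondence preserves strict stationarity. Moreover $0\le X_k^i\le\sigma_{k+i-1}^2$, so
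$$
\|\sigma_k^2\|\le\|X_k\|\le\sum_{i=1}^d\|\sigma_{k+i-1}^2\|.
$$
The assertions on existence, moments, approximation and tails follow.

Now let $\delta>0$. Then $J$ contains $F\times\{0\}^{d-1}$. Also $LJ\subset J$, because $0\le Lx\le\mathbf A_0x$ for $x\ge0$. Every solution satisfies
$$
X_k=\boldsymbol\delta+\mathbf A_{k-1}(\sigma_{k-1}^2,0,\ldots,0)+LX_{k-1}.
$$
Iterating this $d$ times and using $L^d=0$ shows that $X_k\in J$ a.s. Uniqueness then follows from Theorem~\ref{th:exist}.
\end{proof}

\end{document}
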